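\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\newcommand{\co}{{\mathcal O}}
\newcommand{\gp}{\mathbb{P}}
\newcommand{\bb}{\bar{\beta}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[Cones of curves and non-positive valuations]{Regular cones of curves and non-positive divisorial valuations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the rational surface given by a divisorial valuation $\nu$ centered at a point of the projective plane over an algebraically closed field, and let $L$ be the line tangent to $\nu$. Galindo and Monserrat proved that the cone of curves of $X$ is regular exactly when $\nu$ is non-positive on $\co_{\gp^2}(\gp^2\setminus L)$, and that one numerical inequality decides whether this happens. We deduce their theorem, in every characteristic, from a linear recurrence in the Picard group of $X$. Their characterization of negative valuations follows.
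\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Galindo and Monserrat in \cite{GM}. That theorem tells which of the rational surfaces defined by a plane divisorial valuation have a regular cone of curves.

Since the work of Zariski, valuations centered at a smooth point of a surface have been described both by sequences of infinitely near points and by arithmetic invariants, such as Puiseux exponents and semigroups of values (see \cite{Spi,Cas}). The theorem is stated with the help of the second description, but the first one is enough to prove it.

We work over an algebraically closed field $k$ of any characteristic. Fix a line $L\subset\gp^2$, the line at infinity, and write $\gp^2\setminus L=\operatorname{Spec}k[x,y]$. Let $\nu$ be a divisorial valuation centered at a point $p\in L$, and let $X$ be the surface obtained by blowing up its $m$ successive centers. The $m+1$ curves of $X$ lying over $L$ form a basis of $\Pic(X)$, whose dual basis we call $D_0,\ldots,D_m$. According to \cite[Theorem 1]{GM}, our Theorem \ref{main}, when $L$ is tangent to $\nu$ four properties are equivalent: the inequality $D_m^2\geq 0$, the regularity of the cone of curves $NE(X)$, the nefness of $D_m$, and the non-positivity of $\nu$ on $k[x,y]$.

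Several parts of this statement have an earlier history. Campillo, Piltant and Reguera \cite{CPR} determined $NE(X)$ for the valuations coming from curves with one place at infinity. Favre and Jonsson \cite{FJ} used the dual basis in their study of the valuative tree at infinity. They observed that the cones of $X$ are simplicial when all the $D_i$ are nef, and found which blow-ups preserve their class of tight compactifications (\cite[Lemma 1.4]{FJ}, \cite[Lemma 9.20]{Jon}). Jonsson \cite[Proposition 9.10]{Jon} proved that $D_m$ is nef if and only if $D_m^2\geq0$. Over $\mathbb{C}$, Mondal \cite{Mon1} characterized non-positivity by means of key forms.

The substantial step is to pass from the single inequality $D_m^2\geq 0$ to the whole cone. In \cite{GM} this takes two stages. First, $D_i^2\geq0$ is proved by descending induction, comparing the maximal contact values of consecutive valuations through continued fractions and separating free from satellite points. Then $NE(X)$ is found by comparing its closure with the cone of classes of non-negative square. The extension to Hirzebruch surfaces rests on the same arithmetic \cite[Lemma 3.4]{GMM}, and related inequalities are obtained in \cite[Lemma 2]{GMMP} by a case analysis along the dual graph.

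We replace both stages by Lemma \ref{key}, which considers all the products $D_i\cdot D_j$ together and looks at the first negative one. At that moment a block of earlier products has to vanish, and this forces $D_m^2<0$. The argument has no cases and uses neither the arithmetic of $\nu$, nor the valuative tree, nor any positivity theorem for surfaces. Its only input is the recurrence (\ref{rec}), a form of the classical proximity relations \cite{Cas}. The inequalities $D_i\cdot D_j\geq0$ themselves appear in \cite[Remark 3]{GM} as a consequence of the theorem, and the idea of following such numbers one blow-up at a time is present in \cite{FJ,Jon} and in Borisov's determinant labels \cite{Bor}. Our contribution is their direct derivation from $D_m^2\geq 0$.

Section \ref{two} contains the complete proof of Theorem \ref{main}. Section \ref{three} is a complement. It recovers the characterization of negative valuations \cite[Theorem 2]{GM} and points out that an example of Mondal contradicts the criterion of \cite[Theorem 3]{GM} for the characteristic cone. All references to \cite{GM} are to its arXiv version.

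\section{Characterization of non-positive divisorial valuations}\label{two}

\subsection{Divisorial valuations and curves at infinity}

A divisorial valuation $\nu$ of $k(x,y)$ centered at $R=\co_{\gp^2,p}$ determines a sequence
\[
\pi:X=X_m\longrightarrow X_{m-1}\longrightarrow\cdots\longrightarrow X_0=\gp^2,
\]
where $X_i$ is the blow-up of a point $p_i\in X_{i-1}$, $p_1=p$, and $p_{i+1}$ lies on the exceptional curve $E_i$ of $p_i$. The valuation is $\nu=\ord_{E_m}$. We say that $L$ is \emph{tangent} to $\nu$ if $m=1$ or if the strict transform of $L$ passes through $p_2$. Every $\nu$ has a tangent line.

Unlike \cite{GM}, we put $E_0:=L$, so as to treat this line and the exceptional curves alike. The strict transforms of $E_j$ keep the name $E_j$, and $E_j^*$ is its total transform on $X$. The curves $E_0,\ldots,E_m$ of $X$ are the \emph{curves at infinity}; their complement is $\operatorname{Spec}k[x,y]$. For $1\leq i\leq m$, let
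\[
J_i:=\{\,j\mid 0\leq j<i \text{ and } p_i\in E_j \text{ on } X_{i-1}\,\}.
\]

Let $\varphi\in R$ define an analytically irreducible germ whose strict transform on $X$ crosses $E_m$ transversally at a point lying on no other $E_j$. Two integers enter the theorem: the intersection multiplicity $d_m:=(\varphi,L)_p$ and the last maximal contact value $\bb_{g+1}=\nu(\varphi)$. The other maximal contact values, and the index $g$, play no role here.

\subsection{The cone of curves and the dual basis}

We use the same symbol for a divisor and its class. The \emph{cone of curves} $NE(X)$ is the convex cone spanned by the effective classes in $\Pic(X)\otimes\mathbb{Q}$. It is \emph{regular} if it is spanned by a $\mathbb{Z}$-basis of $\Pic(X)$.

The classes $E_0^*,\ldots,E_m^*$ form an orthogonal basis of $\Pic(X)$, with squares $1,-1,\ldots,-1$. Since the curves $E_j$ are smooth,
\begin{equation}\label{strict}
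E_j=E_j^*-\sum_{i\,:\,j\in J_i}E_i^*\qquad(0\leq j\leq m).
\end{equation}
Hence $E_0,\ldots,E_m$ is also a $\mathbb{Z}$-basis. Let $D_0,\ldots,D_m\in\Pic(X)$ be its dual basis, defined by $D_i\cdot E_j=\delta_{ij}$. Every class $D$ satisfies
\begin{equation}\label{exp}
D=\sum_{j=0}^m(D\cdot D_j)\,E_j=\sum_{j=0}^m(D\cdot E_j)\,D_j.
\end{equation}
Take $D=E_i^*$ in the second expression and read $E_i^*\cdot E_j$ from (\ref{strict}). This gives
\begin{equation}\label{rec}
D_0=E_0^*,\qquad D_i=\sum_{j\in J_i}D_j-E_i^*\qquad(1\leq i\leq m).
\end{equation}
In particular $D_j$ is a combination of $E_0^*,\ldots,E_j^*$, so that
\begin{equation}\label{orth}
D_j\cdot E_i^*=0\qquad\text{for } j<i.
\end{equation}

\subsection{Proof of the characterization}

Our first lemma is the standard dictionary between $\nu$ and $D_m$. It shows, in particular, that $D_m$ is the class of the divisor so named in \cite{GM}. For $0\neq f\in k[x,y]$, let $C_f$ be the closure in $X$ of the divisor of zeros of $f$ in the affine plane.

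\begin{lem}\label{dict}
The following equalities hold.
\begin{itemize}
\item[(a)] $D_m=d_mE_0^*-\sum_{i=1}^m\mult_{p_i}(\varphi)E_i^*$ and $D_m^2=d_m^2-\bb_{g+1}$.
\item[(b)] $D_m\cdot C_f=-\nu(f)$ for every nonzero $f\in k[x,y]$.
\end{itemize}
\end{lem}

\begin{proof}
The total transform of the germ $\varphi$ is the sum of its strict transform and $M:=\sum_i\mult_{p_i}(\varphi)E_i^*$, and it has degree zero on each exceptional curve. Thus $M\cdot E_j=-\delta_{jm}$ for $j\geq1$. Also $M\cdot E_0=d_m$, by (\ref{strict}) and Noether's formula for $(\varphi,L)_p$. So $d_mE_0^*-M$ has the intersection numbers that define $D_m$. The coefficient of $E_m$ in $M$ is $\nu(\varphi)$, whence $M^2=-\bb_{g+1}$, and (a) follows.

For (b), intersect $D_m$ with the principal divisor $C_f+\sum_j\ord_{E_j}(f)E_j$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{key}
If $D_m^2\geq0$, then $D_i\cdot D_j\geq0$ for all $i,j\in\{0,\ldots,m\}$.
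\end{lem}

\begin{proof}
Suppose not, and let $r$ be the least index such that $D_r\cdot D_j<0$ for some $j\leq r$. Then $r\geq1$, because $D_0^2=1$. Put $A:=\sum_{a\in J_r}D_a$, so that $D_r=A-E_r^*$. For $j<r$, (\ref{orth}) and the minimality of $r$ give $D_r\cdot D_j=A\cdot D_j\geq0$. The negative product is therefore
\[
D_r^2=A^2-1=\sum_{a,b\in J_r}D_a\cdot D_b-1.
\]
The terms $D_a\cdot D_b$ are non-negative integers, so they all vanish. That is, the intersection form is identically zero on the group $V$ generated by $\{D_a\}_{a\in J_r}$.

For $i\geq r$ the point $p_i$ maps to $p_r$, so a curve $E_j$ with $j<r$ can contain $p_i$ only if it contains $p_r$. Hence $J_i\subseteq J_r\cup\{r,\ldots,i-1\}$. Applying (\ref{rec}) for $i=m,m-1,\ldots,r$ in turn, we get
\[
D_m=B-\sum_{i=r}^m c_iE_i^*,\qquad\text{with } B\in V,\ c_i\in\mathbb{Z},\ c_m=1.
\]
Since $B^2=0$, (\ref{orth}) yields $D_m^2=-\sum_{i=r}^m c_i^2<0$, a contradiction.
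\end{proof}

We can now prove the theorem. Items (a), (b), (c) and (d) are those of \cite[Theorem 1]{GM}.

\begin{teo}\label{main}
Let $\nu$ be a divisorial valuation centered at $R$ and let $X$ be the surface it defines. If $L$ is tangent to $\nu$, the conditions below are equivalent.
\begin{itemize}
\item[(a)] $d_m^2\geq\bb_{g+1}$.
\item[(b)] $NE(X)$ is regular.
\item[(b$'$)] $NE(X)$ is spanned by $E_0,\ldots,E_m$.
\item[(c)] $D_m$ is nef.
\item[(d)] $\nu(f)\leq0$ for every nonzero $f\in k[x,y]$.
\end{itemize}
For an arbitrary line $L$ through $p$, conditions {\rm(a)}, {\rm(b$'$)}, {\rm(c)} and {\rm(d)} are still equivalent, and they imply {\rm(b)}.
\end{teo}

\begin{proof}
Let $L$ be any line through $p$ and assume (a), which means $D_m^2\geq0$ by Lemma \ref{dict}. By (\ref{exp}) and Lemma \ref{key}, each $D_i$ is the class of the effective divisor $\sum_j(D_i\cdot D_j)E_j$. So $D_i$ meets non-negatively every integral curve other than the $E_j$. As $D_i\cdot E_j=\delta_{ij}$, it is nef. Hence, for every effective divisor $C$, the expression $C=\sum_j(C\cdot D_j)E_j$ has non-negative coefficients. This is (b$'$).

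Condition (b$'$) implies (c) because $D_m\cdot E_j\geq0$ for all $j$. Condition (c) implies (a) because a nef class on a projective surface has non-negative square \cite{Kle}. Moreover, every integral curve on $X$ is an $E_j$ or a $C_f$, so (c) and (d) are equivalent by Lemma \ref{dict}(b).

Finally, (b$'$) implies (b) since the $E_j$ form a $\mathbb{Z}$-basis. For the converse, let $L$ be tangent to $\nu$. If $m=1$, then (a) holds and there is nothing to prove. If $m\geq2$, then (\ref{strict}) gives $E_j^2<0$ for all $j$, including $j=0$. An integral curve of negative square spans an extremal ray \cite[Lemma 1.22]{KM}. A regular cone is spanned by its $m+1$ extremal rays, so (b) implies (b$'$).
\end{proof}

The first paragraph of the proof gives a little more.

\begin{cor}\label{cor}
Assume $d_m^2\geq\bb_{g+1}$. Then the semigroups of effective classes and of nef classes in $\Pic(X)$ are freely generated by $E_0,\ldots,E_m$ and by $D_0,\ldots,D_m$, respectively. All the valuations $\ord_{E_i}$ are non-positive on $k[x,y]\setminus\{0\}$.
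\end{cor}

\begin{proof}
The $D_i$ are nef, so the first assertion follows from (\ref{exp}). For the second, $\ord_{E_i}(f)=-D_i\cdot C_f$ as in Lemma \ref{dict}(b).
\end{proof}

\begin{rem}
Tangency is not written in the statement of \cite[Theorem 1]{GM}, but the implication from (b) to the other conditions requires that choice of line. Indeed, let $m=2$, so that $\bb_{g+1}=2$. The tangent line gives $d_2=2$, hence $NE(X)$ is regular. Any other line through $p$ gives $d_2=1$, and (a) fails.
\end{rem}

\section{Negative valuations and the characteristic cone}\label{three}

We turn to strict inequalities and recover \cite[Theorem 2]{GM}. Let $\kappa$ denote Iitaka dimension. For an effective class $D$, the equality $\kappa(D)=0$ means that $|nD|$ has a single member for every $n>0$.

\begin{teo}\label{neg}
With the notation of Section \ref{two}, the conditions below are equivalent.
\begin{itemize}
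\item[(a)] $D_m^2>0$, or else $D_m^2=0$ and $\kappa(D_m)=0$.
\item[(b)] $D_m\cdot C>0$ for every integral curve $C\subset X$ other than $E_0,\ldots,E_m$.
\item[(c)] $\nu(f)<0$ for every non-constant $f\in k[x,y]$.
\end{itemize}
In characteristic zero one may write $\dim|D_m|=0$ instead of $\kappa(D_m)=0$ in {\rm(a)}.
\end{teo}

\begin{proof}
Lemma \ref{dict}(b) shows that (b) and (c) are equivalent. By Theorem \ref{main}, each of the three conditions implies $D_m^2\geq 0$, so we assume this inequality. Then $D_m$ is nef and $F:=\sum_j(D_m\cdot D_j)E_j$ belongs to $|D_m|$.

Suppose that (b) fails, so that $D_m\cdot C=0$ for an integral curve $C$ which is not at infinity. By Corollary \ref{cor}, $C$ is linearly equivalent to an effective divisor supported at infinity, hence $C^2\geq0$. The Hodge index theorem now gives $D_m^2=0$ and $C\in|nD_m|$, where $n=C\cdot E_m>0$. As $C$ and $nF$ are distinct divisors, (a) fails.

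Suppose that (a) fails. Then $D_m^2=0$ and some $|nD_m|$ has a member other than $nF$. The classes $E_j$ being independent, this member has a component $C$ which is not at infinity. Since $0\leq D_m\cdot C\leq nD_m^2=0$, (b) fails.

Lastly, let $k$ have characteristic zero, $D_m^2=0$ and $\kappa(D_m)>0$. We prove $\dim|D_m|>0$ by the usual argument on multiple fibres (compare \cite[Section III.8]{BPV}). The two previous paragraphs provide a curve $C\in|nF|$ disjoint from $F$, so $\co_F(F)$ is a torsion element of $\Pic(F)$. It is then trivial on $F_{\rm red}$, a disjoint union of trees of smooth rational curves with normal crossings. Let $\mathcal{I}$ be the nilradical of $\co_F$. The global units of $F_{\rm red}$ are locally constant and lift to $F$, so the kernel of $\Pic(F)\to\Pic(F_{\rm red})$ is $H^1(F,1+\mathcal{I})$. The logarithm identifies this group with the $k$-vector space $H^1(F,\mathcal{I})$, which has no torsion. Thus $\co_F(F)\cong\co_F$, and $H^1(X,\co_X)=0$ gives $h^0(\co_X(F))=1+h^0(\co_F)\geq2$.
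\end{proof}

The \emph{characteristic cone} of $X$ is spanned by the classes of base-point-free linear systems, and its closure is the nef cone. It is asserted in \cite[Theorem 3 and Corollary 4]{GM} that this cone is closed, and the Cox ring of $X$ finitely generated, whenever $D_i^2>0$ for $2\leq i\leq m$. That assertion has no bearing on Theorems \ref{main} and \ref{neg}, but it fails over $\mathbb{C}$. This is shown by a surface which Mondal \cite[Section 1.1]{Mon2} constructed to obtain a non-algebraic contraction.

\begin{exa}
Let $k=\mathbb{C}$ and let $p_1,\ldots,p_{12}$ be the first twelve infinitely near points of the branch at infinity $x=t^{-5}$, $y=t^{-2}+t^5$. Here $J_1=\{0\}$, $J_2=\{0,1\}$, $J_3=\{1,2\}$, $J_4=\{2,3\}$ and $J_i=\{i-1\}$ for $i\geq5$. By (\ref{rec}),
\[
D_2^2=2,\qquad D_3^2=3,\qquad D_i^2=14-i>0\quad(4\leq i\leq12).
\]
In particular $D_{12}$ is nef.

Suppose that $|nD_{12}|$ is base-point-free for some $n>0$. A general member misses $E_0,\ldots,E_{11}$. It is therefore a curve $C_f$ whose image in $\gp^2$ has degree $5n$ and meets $L$ only at $p$, so $f$ can be taken monic of degree $5n$ in $y$. The functions $s=y^2/x$ and $z=y^5/x^2-1$ are local coordinates at $p_5$, with $E_4=\{s=0\}$, and $z=5s^7+O(s^{14})$ along the given branch. Every branch at infinity of $C_f$ passes through $E_{12}\setminus E_{11}$, and so satisfies $z=5s^7+O(s^8)$. Since $x=(1+z)^2s^{-5}$ and $y=(1+z)s^{-2}$, each of the $5n$ roots of $f(x,\cdot)$ has the form
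\[
y=\zeta x^{2/5}+x^{-1}+O(x^{-6/5}),\qquad\zeta^5=1,
\]
as $x\to\infty$. The sum of these roots contains the term $5nx^{-1}$, although it must be a polynomial in $x$.

This contradiction shows that the nef class $D_{12}$ is not semiample. Hence the characteristic cone is not closed. The Cox ring is not finitely generated either, since finite generation would make every nef class semiample \cite{HK}.
\end{exa}

\end{document}
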